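\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Span}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\arraystretch}{1.15}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Degree $p^2q$ by linear algebra]{Hopf--Galois structures of degree $p^2q$
by linear algebra:\\ the elementary abelian Sylow $p$-subgroup case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p,q$ be distinct primes, with $p$ odd. Campedel, Caranti and Del Corso counted
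the Hopf--Galois structures on Galois extensions of degree $p^2q$ whose group has
elementary abelian Sylow $p$-subgroups, together with the corresponding skew braces.
We give a short, self-contained proof of their results.

Apart from one explicit family, the regular subgroups of the holomorph correspond to
submodules of a module of dimension at most four. In the main case these are classified
by the relative position of two pairs of lines in a plane, and a single formula gives
the lengths of their conjugacy classes. The count also corrects four entries in the
original tables of Hopf--Galois structures.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem, and earlier work}

A Galois extension with group $\Gamma$ usually carries several Hopf--Galois structures.
By the theorem of Greither and Pareigis \cite{GP}, each of them has a \emph{type}, which
is a group $G$ of the same order as $\Gamma$, and counting them is a problem about finite
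groups. That problem is best posed in the holomorph $\Hol(G)$.

\begin{definition}
For finite groups $\Gamma,G$ of the same order,
\begin{enumerate}
\item $e(\Gamma,G)$ counts the Hopf--Galois structures of type $G$ on a Galois extension
with group $\Gamma$;
\item $e'(\Gamma,G)$ counts the regular subgroups of $\Hol(G)$ isomorphic to $\Gamma$;
\item $f'(\Gamma,G)$ counts the conjugacy classes of these subgroups.
\end{enumerate}
\end{definition}

Conjugacy under $\Hol(G)$ and under $\Aut(G)$ agree here, since $\Hol(G)=\Aut(G)R$ for
every regular subgroup $R$. The following translations are the only results we quote,
apart from elementary group theory.

\begin{theorem}
\leavevmode
\begin{enumerate}
\item \textup{(Byott \cite[Corollary, p.~3220]{By96})} One has
\begin{equation}\label{eq:byott}
e(\Gamma,G)=\frac{|\Aut(\Gamma)|}{|\Aut(G)|}\,e'(\Gamma,G).
\end{equation}
\item \textup{(Guarnieri and Vendramin \cite[Theorem 4.2, Proposition 4.3]{GV})} There are
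$e'(\Gamma,G)$ operations $\circ$ for which $(G,\cdot,\circ)$ is a skew brace with
$(G,\circ)\cong\Gamma$. These skew braces fall into $f'(\Gamma,G)$ isomorphism classes.
\end{enumerate}
\end{theorem}

From now on $p,q$ are distinct primes, $p>2$, and $|\Gamma|=|G|=p^2q$. Campedel, Caranti
and Del Corso computed the three numbers for cyclic Sylow $p$-subgroups in \cite{CCD20},
and for elementary abelian ones in \cite{CCD23}. The numbers $f'$ were also found by Acri
and Bonatto \cite{AB1,AB2}, and the case $q=2$ is due to Crespo \cite{Cr21}. Our purpose
is to give a simpler proof of the results of \cite{CCD23}.

\subsection{The methods}

The proof in \cite{CCD23} solves a functional equation, separately for each type of $G$
and each size of the kernel of the solution. Here we work with the regular subgroups
themselves.

Let $A$ be a normal Sylow subgroup of $G$. The left and right multiplications by $A$
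generate an abelian normal subgroup $E$ of $\Hol(G)$. Up to conjugacy, a regular subgroup
is a product $W\rtimes D$, with $D$ inside a fixed complement of $E$. Outside one explicit
family, $W$ is just a $D$-submodule of $E$. When $q\mid p-1$, such a submodule is described
by two pairs of lines in a plane, and these pairs share two lines, one line, or none.
The three positions cover all non-abelian groups $G$ at once. The lengths of the classes
are read off from the action of $D$ on $E/W$.

The splitting $W\rtimes D$ has precedents. For a normal subgroup of prime order it appears
in the work of Byott \cite{By04}, of Kohl \cite{Ko}, and of Crespo, Gil-Mu\~noz, Rio and
Vela \cite{CGRV}. Section~\ref{sec:11} is essentially an instance of \cite{CGRV}.
The closest work is Crespo's \cite{Cr26}, which treats an abelian normal Hall subgroup
through cocycle conditions, and solves them when that subgroup is cyclic of order the
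square of a prime. Parts (1) and (2) of Proposition~\ref{prop:red} are a variant of her
reduction. The existence of Sylow sub-skew braces, which underlies part (1), was proved in
general by Truman \cite{Tr}, who used it to shorten the classification in order $pq$.
Using left and right multiplications together is the idea behind the fixed-point free pairs
of Byott and Childs \cite{BC}. Lemma~\ref{lem:affine} is well known (see \cite{By96,Ba}),
and Lemma~\ref{lem:sylow} is \cite[Corollary 3.4]{CCD20}; we include proofs.
The simplification here comes from the length formula in Proposition~\ref{prop:red} and
from the linear algebra of Section~\ref{sec:prologue}.

\subsection{Hopf--Galois structures of degree $p^2q$}

We keep the numbering of \cite{CCD23} for the groups with elementary abelian Sylow
$p$-subgroups; details are in Section~\ref{sec:groups}. Type 5 is abelian. Types 10 and 11
are the non-abelian groups for $2<q\mid p+1$ and for $p\mid q-1$ respectively.
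For $q\mid p-1$, fix $\lambda\in\F_p^*$ of order $q$, and for $k\in\F_q$ put
\[
G_k=\F_p^2\rtimes\Span{\diag(\lambda,\lambda^k)}.
\]
Then $G_0$ has type 6, $G_1$ has type 7, $G_{-1}$ has type 9 if $q>2$, and the other $G_k$
have type 8. Note that $G_2$ has type 6, 9 or 8 according as $q=2$, $q=3$ or $q>3$.
In formulas and tables, a type number stands for a group of that type. Rows and columns of
types that do not exist for the given $p,q$ are to be ignored.

When $G=G_k$, we let $\mu$ be the number of terms $s$ of the list $(k,-k)$ with
$G_s\cong\Gamma$. For $k\ne0$, we let $\nu$ be the same number for the list
$(1+k,\,1-k,\,1+k^{-1},\,1-k^{-1})$. We abbreviate
\[
F=2p^2+pq-5p+2,\qquad H=p^2+pq-3p+1,\qquad J=pq-3p+2 .
\]

\begin{theorem}\label{th:e}
If the Sylow $p$-subgroups of $\Gamma$ and $G$ are not isomorphic, then $e(\Gamma,G)=0$.
If both are elementary abelian, $e(\Gamma,G)$ is as follows.

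\smallskip\noindent
\textup{(i)} For $q\nmid p^2-1$ (left) and for $2<q\mid p+1$ (right):
\[
\begin{array}{c|cc}
\Gamma\backslash G&5&11\\\hline
5&p^2&2p(p^2-1)\\
11&p^2q&2p(1+p^2q-2q)
\end{array}
\qquad
\begin{array}{c|cc}
\Gamma\backslash G&5&10\\\hline
5&p^2&p(p-1)(q-1)\\
10&p^2&p^4-p^3+2p^2(q-3)+2
\end{array}
\]
\textup{(ii)} For $q\mid p-1$:
\[
\begin{array}{c|ccc}
\Gamma\backslash G&5&6&7\\\hline
5&p^2&2p(p+1)(q-1)&p(3p+1)(q-1)\\
6&p&2p(p+2q-3)&4p(p+q-2)\\
7&p^2&2p^2(p+1)(pq-2p+1)&2+p^2\bigl((q-1)(p^2+p)+2q-4\bigr)\\
8&p^2&4pH&4pF\\
9&p^2&4pH&4pF+2(p-1)^2
\end{array}
\]
\[
\begin{array}{c|cc}
\Gamma\backslash G&8&9\\\hline
5&4p(p+1)(q-1)&2p(p+1)(q-1)\\
6&8p(p+q-2)&p(3p+4q-7)\\
7&4p^2(p+1)J&p(p+1)\bigl(p^2(2q-5)+2p+1\bigr)\\
8&8pF+2(p-1)^2(\mu-p\nu)&4pF+p^2(p-1)(p-2)\\
9&8pF-4p(p-1)^2\nu&4pF+p^2(p-1)(p-2)+2(p-1)^2
\end{array}
\]
The exceptions are $e(7,7)=2+p(p+1)(2p-1)$ for $q=2$, and the following entries for
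$\Gamma\cong G_2$:
\[
\begin{array}{c|ccc}
G&5&7&9\\\hline
q=2&p^2&p(3p+1)&\\
q=3&p^2(2p-1)&2(2p^3+3p^2-2p+1)&p^4+p^3+4p^2+2\\
q>3&p^3&2p(p^2q+pq-4p+2)&p(p^3+3p^2+4pq-14p+6)
\end{array}
\]
\end{theorem}

By \eqref{eq:byott} and the orders of the automorphism groups in
Section~\ref{sec:groups}, this is equivalent to the determination of $e'(\Gamma,G)$.

\begin{theorem}\label{th:f}
Let $\Gamma$ and $G$ have elementary abelian Sylow $p$-subgroups. Then $f'(\Gamma,G)$ is
as follows.

\smallskip\noindent
\textup{(i)} For $q\nmid p^2-1$ (left) and for $2<q\mid p+1$ (right):
\[
\begin{array}{c|cc}
\Gamma\backslash G&5&11\\\hline
5&2&4\\
11&4&6p-4
\end{array}
\qquad\qquad
\begin{array}{c|cc}
\Gamma\backslash G&5&10\\\hline
5&2&2\\
10&1&p+2q-4
\end{array}
\]
\textup{(ii)} For $q\mid p-1$:
\[
\begin{array}{c|ccccc}
\Gamma\backslash G&5&6&7&8&9\\\hline
5&2&2&5&4&3\\
6,\ 8&1&4q&4(q+1)&8(q+1)&p+4q+2\\
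7&1&2(q-1)&3q-1&4(q-1)&2(q-1)\\
9&1&2q&2(q+1)&4(q+1)&p+3q-1
\end{array}
\]
The exceptions are $f'(G_2,5)=2$, and $f'(G_2,7)=p+10$, $10$ or $6q$ according as $q=2$,
$q=3$ or $q>3$.
\end{theorem}

The proof also gives the length of every conjugacy class.

\begin{remark}
We compare with the March 2023 version of \cite{CCD23}. Theorem~\ref{th:f} is its
Theorem~1.6. Theorem~\ref{th:e} is its Theorem~1.4, with its Tables 1 and 2 collected into
the single entry $e(8,8)$; in the first block of its Table~1, $k$ itself should be taken
to be the root of $x^2-x-1$. Four entries differ, and so do the corresponding values of
$e'$ in its Theorem~1.5.
\begin{enumerate}
\item[(a)] For $q>2$, $e(7,7)$ is printed as $2+p^2(2p^2+pq+2q-4)$.
\item[(b)] For $q>3$, $e(G_2,9)$ is printed with $-6$ in place of $+6$.
\item[(c)] For $q=5$, $e(9,8)$ should be $8p(p+1)^2$.
\item[(d)] For $q=3$, $e(9,9)$ is printed as $2+2p+p^3(p+3)$.
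\end{enumerate}
In addition, for $q>3$ the coefficient of $p^4$ in the printed $e'(9,7)$ should be $2q-5$.
In every case but (d), adding up the class lengths listed in \cite{CCD23} gives our value.
For (d), case (B1) of \cite[\S8.6.2]{CCD23} takes the invariant Sylow $q$-subgroup to be
unique when the parameter $x_1$ is $(q-1)/2$. For $q=3$ this is the value $x_1=-2$, at
which there are $p$ such subgroups by \cite[Proposition 8.1]{CCD23}. One class therefore has
length $2p(p-1)$ rather than $2p^2(p-1)$, and this is exactly the discrepancy.
\end{remark}

\section{Tools}\label{sec:tools}

Maps act on the left. We write $V=\F_p^2$, and $[P]$ is $1$ or $0$ according as the
statement $P$ is true or false.

If $q\nmid p^2-1$, every group of order $p^2q$ has a normal Sylow $q$-subgroup. If
$q\mid p^2-1$, then $q<p$ because $p$ is odd, so every such group has a normal Sylow
$p$-subgroup. Let $A$ be this Sylow subgroup of $G$, and let $B$ be a complement. Both are
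abelian and are written additively. Thus $G$ is the set $A\times B$ with
\[
(a,b)(a',b')=(a+Z_ba',\,b+b'),\qquad Z\colon B\to\Aut(A).
\]
The holomorph permutes the cosets of $A$, which we call \emph{blocks}.

Let $E$ be the additive group of the functions $B\to A$ of the form $\phi(b)=x+Z_by$, with
$x,y\in A$. It acts on $G$ by $(a,b)\mapsto(a+\phi(b),b)$, as the group generated by the
left and right multiplications by $A$. The automorphisms of $G$ that stabilise $B$ form
the group
\[
K_0=\{(M,\beta)\in\Aut(A)\times\Aut(B): MZ_bM^{-1}=Z_{\beta b}\text{ for all }b\}.
\]
Let $K$ consist of the maps $g\colon(a,b)\mapsto(Ma,\beta b+b_0)$ with $(M,\beta)\in K_0$
and $b_0\in B$. Conjugation by $g$ takes $\phi\in E$ to the element $g\phi$ of $E$ given by
\begin{equation}\label{eq:action}
(g\phi)(b)=M\phi\bigl(\beta^{-1}(b-b_0)\bigr).
\end{equation}

\begin{lemma}\label{lem:hol}
We have $\Hol(G)=E\rtimes K$ and $|\Aut(G)|=|K_0|\,|E|/|A|=|K_0|\,|A:C_A(B)|$.
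\end{lemma}

\begin{proof}
The complements of $A$ are conjugate under $A$. So $\Aut(G)$ is generated by $K_0$ and by
the conjugations by $A$, which lie in $E$. The right multiplications by $A$ and by $B$ lie
in $E$ and in $K$ respectively. Hence $\Hol(G)=EK$. Only the identity of $E$ stabilises
the subset $B$, so $E\cap K=1$. Finally $|K|=|K_0||B|$, and $x+Z_by$ vanishes for all $b$
exactly when $-x=y\in C_A(B)$.
\end{proof}

\begin{definition}
A \emph{standard pair} $(D,W)$ consists of a subgroup $D\le K$ that permutes the blocks
regularly, and a subgroup $W\le\Hol(G)$ of order $|A|$ that is normalised by $D$ and acts
regularly on the block $A$. The pair is \emph{linear} if $W\le E$. In that case we put
\[
\kappa(D,W)=|E/W:C_{E/W}(D)|.
\]
\end{definition}

In a linear pair, $W$ is simply a $D$-submodule of $E$ which the evaluation
$\phi\mapsto\phi(0)$ maps bijectively onto $A$. Since $E$ is normal, being linear is
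preserved by conjugation.

\begin{proposition}\label{prop:red}
\leavevmode
\begin{enumerate}
\item For a standard pair, $WD$ is a regular subgroup of $\Hol(G)$. Every regular subgroup
is conjugate to one of this form.
\item $WD$ and $W'D'$ are conjugate if and only if some $\psi g$, with $\psi\in C_E(D')$
and $g\in K_0$, conjugates $(D,W)$ to $(D',W')$.
\item Let $S$ be the group of the elements as in \textup{(2)} that fix $(D,W)$. The class
of $WD$ has length $|\Aut(G)|\,|C_W(D)|/|S|$.
\item The classes arising from linear pairs correspond to the $K_0$-orbits of linear
pairs. The length of a class is $\kappa(D,W)$ times the length of the orbit.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The group $WD$ is transitive of order $|G|$. Conversely, a regular subgroup is a
product $W\rtimes D$ of Sylow subgroups, with $|W|=|A|$. The orbits of $W$ on the blocks
have a common length, which divides both $|A|$ and $|B|$. So $W$ fixes each block and is
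regular on it, and $D$ is regular on the blocks. Now $D$ and $ED\cap K$ are Sylow subgroups
of $ED$ of the same order, so conjugation by an element of $E$ moves $D$ into $K$.

(2) Let $\xi$ conjugate $WD$ to $W'D'$. It takes $W$ to $W'$. After multiplying $\xi$ by an
element of $W'$, we may assume that it takes $D$ to $D'$. After multiplying by an element
of $D$, we may also assume that it fixes the block $A$. Then $\xi=\psi g$ with $\psi\in E$
and $g\in K_0$. Reducing modulo $E$ gives $gDg^{-1}=D'$. Hence $\psi$ normalises $D'$, and
it centralises $D'$ because $E\cap D'=1$.

(3) The same argument shows that the normaliser of $WD$ is $W\cdot DS$, where
$|DS|=|D||S|$. As $W\cap DS=N_W(D)=C_W(D)$, the normaliser has order $|G||S|/|C_W(D)|$.

(4) Since $E$ is abelian, $C_E(D)$ fixes a linear pair $(D,W)$. So the first claim follows
from (2), and $S$ is the product of $C_E(D)$ with the stabiliser of the pair in $K_0$.
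By coprime action, $|C_E(D)|=|C_W(D)||C_{E/W}(D)|$. Substitute this and
$|\Aut(G)|=|K_0||E/W|$ in (3).
\end{proof}

For the non-linear pairs we use a truncated exponential. Given an endomorphism $N$ of $V$
with $N^2=0$, a set $X$ and a function $\phi\colon X\to V$, define a permutation of
$V\times X$ by
\[
u(N,\phi)\colon(v,b)\mapsto\bigl(v+Nv+\phi(b)+\tfrac12N\phi(b),\ b\bigr).
\]
Every map $(v,b)\mapsto(v+Nv+\phi'(b),b)$ is of this form for a unique $\phi$. We identify
$u(0,\psi)$ with $\psi$. Composing, one finds
\begin{equation}\label{eq:product}
u(cN,\phi)\,u(c'N,\phi')=u\bigl((c+c')N,\ \phi+\phi'+\tfrac12N(c\phi'-c'\phi)\bigr).
\end{equation}
In particular $u(N,\phi)^n=u(nN,n\phi)$. Moreover, for $g$ as in \eqref{eq:action},
\begin{equation}\label{eq:conj}
\psi\,u(N,\phi)\,\psi^{-1}=u(N,\phi-N\psi),\qquad
g\,u(N,\phi)\,g^{-1}=u(MNM^{-1},g\phi).
\end{equation}
When $X$ is a point, $u(N,x)$ is an affine map of $V$.

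\begin{lemma}\label{lem:affine}
The regular subgroups of $\Hol(V)$ other than the translation group are the groups
\[
U=\{u(x_2N,x):x=x_1v_1+x_2v_2\in V\},
\]
where $v_1,v_2$ is a basis, $Nv_2=v_1$ and $Nv_1=0$. The normaliser of $U$ in $\GL(V)$ is
\[
\mathcal N=\left\{\begin{pmatrix}a^2&c\\0&a\end{pmatrix}:a\in\F_p^*,\ c\in\F_p\right\},
\]
and $x\mapsto u(x_2N,x)$ is an $\mathcal N$-equivariant isomorphism $V\to U$. There are
$p^2-1$ such groups, all conjugate, and $p-1$ of them for each line $\Span{v_1}$.
\end{lemma}

\begin{proof}
The linear parts of such a subgroup form a group $\Span{1+N}$ of order $p$, with $N^2=0$.
The subgroup is abelian, so its $p$ translations are those by $\ker N$. It contains some
$u(N,v_2)$, and $v_2\notin\ker N$ by transitivity. Put $v_1=Nv_2$. Then \eqref{eq:product}
shows that the subgroup is $U$, and that the stated map is an isomorphism. Conversely $U$
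is regular, since $u(x_2N,x)$ sends $0$ to $x+\frac12x_2^2v_1$.

A matrix normalising $U$ preserves $\Span{v_1}$. By \eqref{eq:conj}, the matrix
$M=\left(\begin{smallmatrix}a'&c\\0&a\end{smallmatrix}\right)$ takes $u(x_2N,x)$ to
$u((a'/a)x_2N,Mx)$. This lies in $U$ for all $x$ exactly when $a'=a^2$. Finally
$|\GL(V):\mathcal N|=p^2-1$, and $\GL(V)$ is transitive on the $p+1$ lines.
\end{proof}

\begin{lemma}\label{lem:sylow}
A regular subgroup of $\Hol(G)$ has Sylow $p$-subgroups isomorphic to those of $G$.
\end{lemma}

\begin{proof}
In a standard pair, $W$ and $D$ act as regular subgroups of $\Hol(A)$ and $\Hol(B)$. So it
suffices to show that a regular subgroup of $\Hol(P)$, where $|P|=p^2$, is isomorphic to
$P$. For $P=V$ this is Lemma~\ref{lem:affine}. For $P=\mathbb Z/p^2$, the subgroup contains
a map $x\mapsto ax+1$ with $a\equiv1\pmod p$. Its $p$-th power sends $0$ to
$1+a+\dots+a^{p-1}=p\neq0$, so it has order $p^2$.
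\end{proof}

\section{Groups of order $p^2q$}\label{sec:groups}

From now on the Sylow $p$-subgroups are elementary abelian.

Suppose $q\mid p^2-1$. Then $A=V$, $B=\F_q$ and $Z_i=Z^i$, for a matrix $Z$ with $Z^q=1$.
Two such groups are isomorphic exactly when the subgroups $\Span Z$ are conjugate in
$\GL(V)$. Let $C$ be the centraliser of $Z$ in $\GL(V)$; it is the subgroup of $K_0$ on
which $\beta=1$.

If $q\mid p-1$, write $G(z_1,z_2)$ for the group with
$Z=\diag(\lambda^{z_1},\lambda^{z_2})$. It determines the unordered pair $z_1,z_2\in\F_q$
up to a common non-zero factor, and $G_k=G(1,k)$. If $2<q\mid p+1$ and $Z\neq1$, then $Z$
is irreducible. We then identify $V$ with $\F_{p^2}$, and $Z$ with an element $\lambda$ of
order $q$.

Comparing the eigenvalues of $Z$ and $Z^\beta$ shows that $K_0=C$ in types 6, 7 and 8.
In types 9 and 10, $K_0=C\Span s$ with $s=(M,-1)$, where $M$ is the exchange of the two
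coordinates, respectively the Frobenius map $v\mapsto\bar v$.

Suppose $q\nmid p^2-1$. Then $A=\F_q$, $B=V$, and $Z$ is a character $V\to\F_q^*$. We have
$K_0=\F_q^*\times L$, where $L$ is the stabiliser of $Z$ in $\GL(V)$. Non-trivial
characters exist only if $p\mid q-1$, and they are permuted transitively by $\GL(V)$.
For such a $Z$, in a basis whose first vector spans $\ker Z$, the group $L$ consists of the
matrices $\left(\begin{smallmatrix}a&c\\0&1\end{smallmatrix}\right)$.

Lemma~\ref{lem:hol} now gives the last column of this table.
\[
\begin{array}{c|c|c|c}
\text{Type}&\text{Condition}&K_0&|\Aut(G)|\\\hline
5&&\GL(V)\times\F_q^*&p(p+1)(p-1)^2(q-1)\\
6&q\mid p-1&\text{diagonal matrices}&p(p-1)^2\\
7&q\mid p-1&\GL(V)&p^3(p+1)(p-1)^2\\
8&3<q\mid p-1&\text{diagonal matrices}&p^2(p-1)^2\\
9&2<q\mid p-1&(\text{diagonal matrices})\Span s&2p^2(p-1)^2\\
10&2<q\mid p+1&\F_{p^2}^*\Span s&2p^2(p^2-1)\\
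11&p\mid q-1&\F_q^*\times L&pq(p-1)(q-1)
\end{array}
\]

\section{The main case distinction}\label{sec:cases}

The case $q\nmid p^2-1$ is treated in Section~\ref{sec:11}. Until then we assume
$q\mid p^2-1$.

Let $(D,W)$ be a standard pair. The group $D$ has order $q$ and acts on $B=\F_q$ by
translations. So it has a unique generator of the form
\[
r\colon(v,i)\mapsto(Tv,i+1),\qquad T\in C,\quad T^q=1,
\]
and every such $T$ defines a subgroup $D$. By \eqref{eq:action},
$(r\phi)(i)=T\phi(i-1)$ for $\phi\in E$. Conjugation by $(M,\beta)\in K_0$ replaces $T$
with $MT^{1/\beta}M^{-1}$.

The group $W$ fixes every block, so $W\le E\rtimes C$. If $Z$ is not scalar, $|C|$ is
$(p-1)^2$ or $p^2-1$, and therefore $W\le E$. Thus \emph{non-linear pairs occur only in
types 5 and 7}.

\section{Type 5}

Here $E=V$. In a linear pair we have $W=V$ and $\kappa=1$, and $WD$ is the group $\Gamma$
defined by the matrix $T$. The $K_0$-orbits of matrices $T$ correspond to the isomorphism
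classes of groups $\Gamma$. The stabiliser of $T$ is the group $K_0$ attached to $\Gamma$.
By Lemma~\ref{lem:hol} its order is $|\Aut(\Gamma)|/|\Gamma'|$, where $\Gamma'$ is the
derived subgroup. So each $\Gamma$ gets one class, of length
$|\Aut(G)||\Gamma'|/|\Aut(\Gamma)|$.

In a non-linear pair we may assume that $W$ is the group $U$ of Lemma~\ref{lem:affine}, so
that $T\in\mathcal N$. For $T=1$ we get the $p^2-1$ abelian groups $U\times B$, which form
one class.

Let $T\ne1$. Then $q\mid p-1$, and $T$ is conjugate in $\mathcal N$ to a diagonal matrix.
Using $\beta$, we reduce to $T=\diag(\lambda^2,\lambda)$. This gives one class, with
$WD\cong G_2$. We have $C_E(D)\le\Span{v_1}\le W$, so an element $\psi(M,\beta)$ of $S$ has
$M\in\mathcal N$. The action on $V/\Span{v_1}$ forces $\beta=1$, and then $M$ is diagonal.
Thus $|S|=(p-1)|C_E(D)|=(p-1)|C_W(D)|$, and the class has length $|\Aut(G)|/(p-1)$.
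By \eqref{eq:byott} we obtain the following.

\begin{proposition}\label{prop:5}
Let $q\mid p^2-1$, and let $G$ have type 5. Then
\begin{align*}
e(\Gamma,G)&=|\Gamma'|+[\Gamma\cong G]\,(p^2-1)+[\Gamma\cong G_2]\,|\Aut(\Gamma)|/(p-1),\\
f'(\Gamma,G)&=1+[\Gamma\cong G]+[\Gamma\cong G_2],
\end{align*}
where the last terms are present only if $q\mid p-1$.
\end{proposition}

\section{Prologue to Sections \ref{sec:6}, \ref{sec:89} and \ref{sec:7}}
\label{sec:prologue}

Let $q\mid p-1$ and $G=G_k$. An eigenvector has \emph{weight} $y\in\F_q$ if its eigenvalue
is $\lambda^y$. Given $T$, choose a basis $v_1,v_2$ of common eigenvectors of $Z$ and $T$,
of weights $z_j$ and $t_j$ respectively. Thus $z_1,z_2$ are $1,k$ in some order. Define
elements of $E$ by
\[
v_j^+(i)=v_j,\qquad v_j^-(i)=Z^iv_j .
\]
They are eigenvectors of $r$, of weights $t_j$ and $t_j-z_j$. We have $v_j^+=v_j^-$ exactly
when $z_j=0$, and the distinct vectors among the four form a basis of $E$.

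\subsection{The linear pairs}

In a linear pair, evaluation at $0$ transports the action of $r$ on $W$ to a matrix
$Y\in\GL(V)$. Then $WD\cong G(y_1,y_2)$, where $y_1,y_2$ are the weights of $Y$.

\begin{lemma}\label{lem:TY}
The linear pairs correspond bijectively to the pairs $(T,Y)\in C\times\GL(V)$ with
$T^q=Y^q=1$ that satisfy the following condition:
\begin{equation}\label{eq:star}
\text{if $v_j$ occurs in an eigenvector of $Y$ of weight $y$, then }y\in\{t_j,\,t_j-z_j\}.
\end{equation}
The element $(M,\beta)\in K_0$ takes $(T,Y)$ to
$(MT^{1/\beta}M^{-1},MY^{1/\beta}M^{-1})$.
\end{lemma}

\begin{proof}
An eigenspace of $r$ in $E$ contains at most one of the basis vectors $v_j^\pm$ for each
$j$. So evaluation at $0$ maps the eigenspace of weight $y$ isomorphically onto the span of
the $v_j$ with $y\in\{t_j,t_j-z_j\}$. Hence the eigenspaces of $Y$ lift to eigenspaces of
$r$ of the same weights exactly when \eqref{eq:star} holds. The lifts are unique, and $W$ is
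their sum. The last claim follows from \eqref{eq:action}.
\end{proof}

Call a triple $(z,t,y)$ with $y\in\{t,t-z\}$ a \emph{label}. If $z=0$, it is determined by
$y$. If $z\ne0$, it is determined by $z$, $y$ and a \emph{sign}: we put $\eps=+1$ if $y=t$,
and $\eps=-1$ otherwise. The other element of $\{t,t-z\}$ is then $y-\eps z$. (The two
signs are distinct symbols even when $q=2$.)

There are three cases. The first is the following.
\begin{enumerate}
\item[(A)] \emph{$Z$, $T$ and $Y$ have a common eigenbasis $v_1,v_2$.} Condition
\eqref{eq:star} says that the triples $(z_j,t_j,y_j)$ are labels.
\end{enumerate}
If (A) fails, then $y_1\ne y_2$ and $(z_1,t_1)\ne(z_2,t_2)$. So $Y$ has exactly two
eigenlines, $Z$ and $T$ have exactly two common eigenlines, and these two pairs of lines
differ.
\begin{enumerate}
\item[(B)] \emph{The pairs share one line.} Number and scale the basis so that $v_1$ and
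$v_1+v_2$ are eigenvectors of $Y$, of weights $y_1$ and $y_2$. Condition \eqref{eq:star}
says that the $(z_j,t_j,y_j)$ are labels, with $z_1\ne0$ and $y_1=y_2+\eps_1z_1$.
\item[(C)] \emph{The pairs share no line.} Condition \eqref{eq:star} says that
$\{t_j,t_j-z_j\}=\{y_1,y_2\}$ for both $j$. As $(z_1,t_1)\ne(z_2,t_2)$, we can number so
that $t_j=y_j$. Both labels then have sign $+1$, and $z_1=y_1-y_2=-z_2$. In particular
$k=-1$. The cross-ratio of the four lines can be any of the $p-2$ elements of
$\F_p\setminus\{0,1\}$.
\end{enumerate}

An element of $\GL(V)$ that matches two such configurations of lines, respecting all
weights, commutes with $Z$. Also, $\mathrm{PGL}(V)$ is sharply $3$-transitive on lines.
This gives the $C$-orbits.

\begin{proposition}\label{prop:orbits}
In each of the three cases, a $C$-orbit of linear pairs is determined by its two labels
(ordered in case \textup{(B)}, unordered otherwise) and, in case \textup{(C)}, by the
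cross-ratio. In case \textup{(A)} its length is $|C|/(p-1)^2$ if the labels differ, and $1$
if they are equal. In cases \textup{(B)} and \textup{(C)} its length is $|C|/(p-1)$.
In all cases
\begin{equation}\label{eq:kappa}
\kappa=\prod_{j:\,z_j\ne0}p^{[y_j\ne\eps_jz_j]}.
\end{equation}
\end{proposition}

\begin{proof}
Only \eqref{eq:kappa} is left to prove. Removing $y_1,y_2$ from the weights of $E$ leaves
the weights $y_j-\eps_jz_j$, for those $j$ with $z_j\ne0$. These are the weights of $E/W$.
\end{proof}

\subsection{Two sums}

Fix $\Gamma$, and put
\[
\chi(y_1,y_2)=[G(y_1,y_2)\cong\Gamma],\qquad \chi_*=\chi(0,0),\qquad
\chi_s=\chi(1,s)=[G_s\cong\Gamma].
\]
The function $\chi$ is symmetric and invariant under scaling. Its support is the origin if
$\Gamma$ is abelian, and otherwise a union of $h$ lines with the origin removed. Put
\[
\ell=\sum_{y_1,y_2}\chi(y_1,y_2),\qquad n=\sum_y\chi(1,y),\qquad m=\sum_y\chi(y+1,y).
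\]
An affine line missing the origin meets each line through the origin once, except the
parallel one. This gives the following values.
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
\Gamma&5&6&7&8&9\\\hline
h&0&2&1&2&1\\
\ell&1&2(q-1)&q-1&2(q-1)&q-1\\
n&0&1&1&2&1\\
m&0&2&0&2&1
\end{array}
\end{equation}

Let $\omega(z,y)$ be the sum, over the labels with given $z$ and $y$, of the factor that
the label contributes to \eqref{eq:kappa}. Then $\omega(0,y)=1$, and for $z\ne0$
\[
\omega(z,y)=2p-(p-1)\bigl([y=z]+[y=-z]\bigr).
\]
For case (A), put $\alpha_k=\sum\chi(y_1,y_2)\,\omega(1,y_1)\,\omega(k,y_2)$. Expanding,
and noting that $\mu=\chi_k+\chi_{-k}$, we get
\begin{equation}\label{eq:alpha}
\alpha_0=2p\ell-2(p-1)n,\qquad
\alpha_k=4p^2\ell-8p(p-1)n+2(p-1)^2\mu\quad(k\ne0).
\end{equation}
In case (B), write $y=y_2$. The first label contributes the factor $p^{[y\ne0]}$, so we put
\[
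\theta(z_1,z_2)=\sum_{\eps=\pm1}\sum_y\chi(y+\eps z_1,y)\,p^{[y\ne0]}\,\omega(z_2,y).
\]
The two signs give equal sums, by the substitution $y\mapsto-y$. Separating the terms
$y=0$ and $y=\pm z_2$, we get, for $z_1,z_2\ne0$,
\begin{equation}\label{eq:theta}
\begin{aligned}
\theta(z_1,0)&=2pm-2(p-1)\chi_0,\\
\theta(z_1,z_2)&=4p^2m-4p(p-1)\chi_0-2p(p-1)\bigl(\chi_{1+z_1/z_2}+\chi_{1-z_1/z_2}\bigr).
\end{aligned}
\end{equation}

\section{Type 6}\label{sec:6}

Here $k=0$, the group $K_0=C$ has order $(p-1)^2$, and all pairs are linear. The orbits
with $WD\cong\Gamma$ are $2\ell$ orbits of length $1$ in case (A), and $2m$ orbits of length
$p-1$ in case (B), where $(z_1,z_2)=(1,0)$. By Proposition~\ref{prop:red}(4), they
contribute $\alpha_0$ and $(p-1)\theta(1,0)$ to $e'$.

\begin{proposition}\label{prop:6}
If $G$ has type 6, then $f'(\Gamma,G)=2\ell+2m$ and
\[
e'(\Gamma,G)=\alpha_0+2(p-1)\bigl(pm-(p-1)\chi_0\bigr).
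\]
\end{proposition}

\section{Types 8 and 9}\label{sec:89}

Here $k\ne0,1$. Again $|C|=(p-1)^2$ and all pairs are linear. Case (A) gives $4\ell$ orbits
of $C$, of length $1$, and contributes $\alpha_k$ to $e'$. In case (B), $(z_1,z_2)$ is
$(1,k)$ or $(k,1)$. This gives $8m$ orbits of length $p-1$, and contributes
$(p-1)(\theta(1,k)+\theta(k,1))$. In type 8 there is nothing else, and $K_0=C$.

In type 9 we also have case (C). Take $z_1=1$, so that $(y_1,y_2)=(y+1,y)$ and
$\kappa=p^{[y\ne0]+[y\ne-1]}$. There are $(p-2)m$ orbits of length $p-1$, and they
contribute $p(p-1)(p-2)(pm-2(p-1)\chi_0)$.

It remains to find the $C$-orbits fixed by $s$; the others fuse in pairs. The element $s$
replaces each label $(z,t,y)$ with $(-z,-t,-y)$, which has the same sign.
\begin{itemize}
\item In case (A), an orbit is fixed when $y_2=-y_1$ and $\eps_1=\eps_2$. There are
$2\chi_*+2(q-1)\chi_{-1}$ such orbits.
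\item In case (B), no orbit is fixed, because $z_1$ changes sign.
\item In case (C), $y$ is replaced with $-y-1$. The four lines are renumbered by a double
transposition, which preserves the cross-ratio. So the fixed orbits are those with
$y=-1/2$, and there are $(p-2)\chi_{-1}$ of them.
\end{itemize}

\begin{proposition}\label{prop:89}
If $G=G_k$ has type 8 or 9, then
\begin{align*}
e'(\Gamma,G)={}&\alpha_k+2p(p-1)\bigl(4pm-(p-1)(4\chi_0+\nu)\bigr)\\
&+[k=-1]\,p(p-1)(p-2)\bigl(pm-2(p-1)\chi_0\bigr).
\end{align*}
In type 8, $f'(\Gamma,G)=4\ell+8m$. In type 9,
\[
f'(\Gamma,G)=2\ell+4m+\chi_*+(q-1)\chi_{-1}+\tfrac12(p-2)(m+\chi_{-1}).
\]
\end{proposition}

\section{Type 7}\label{sec:7}

Here $z_1=z_2=1$ and $K_0=C=\GL(V)$.

\subsection{The linear pairs}

In case (A), an unordered pair of distinct labels gives an orbit of length $p(p+1)$, and a
repeated label gives an orbit of length $1$. The repeated labels contribute
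\[
\Delta=\sum_{\eps,y}\chi(y,y)\,p^{2[y\ne\eps]}=2p^2\chi_*+2\bigl(p^2(q-2)+1\bigr)\chi_1
\]
to $\alpha_1$. So case (A) contributes $\frac12p(p+1)(\alpha_1-\Delta)+\Delta$ to $e'$, and
has $2\ell+\chi_*+(q-1)\chi_1$ classes.

In case (B), with $y=y_2$, we have $t_1=y+[\eps_1=+1]$ and $t_2=y+[\eps_2=-1]$. So the
requirement $t_1\ne t_2$ means $\eps_1=\eps_2$. There are $2m$ orbits, of length
$p(p^2-1)$, with $\kappa=p^{[y\ne0]+[y\ne\eps_1]}$. They contribute
\[
2p(p^2-1)\sum_y\chi(y+1,y)\,p^{[y\ne0]+[y\ne1]}
=2p^2(p^2-1)\bigl(pm-(p-1)(\chi_0+\chi_2)\bigr).
\]

Case (C) occurs only for $q=2$, and then $\{y_1,y_2\}=\{0,1\}$. It gives $p-2$ orbits of
length $p(p^2-1)$, with $\kappa=p$ and $WD\cong G_0$.

\subsection{The non-linear pairs}

The linear parts of $W$ form a group of order $p$, so $W\cap E=\Span{\phi_1}$ has order $p$.
By Maschke's theorem, $W=\Span{\phi_1}\times\Span{u(N,\phi_2)}$ with $N\ne0$ and with both
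factors $D$-invariant. Let $y$ be the weight of the second factor. By \eqref{eq:conj},
$\phi_2$ has weight $y$ and $TNT^{-1}=\lambda^yN$.

Choose an eigenvector $v_2\notin\ker N$ of $T$, and put $v_1=Nv_2$. For each sign $\sigma$,
the weight of $v_1^\sigma=Nv_2^\sigma$ is $y$ plus that of $v_2^\sigma$. We now normalise
the two generators.
\begin{itemize}
\item As $W$ is abelian, $N\phi_1=0$. Since $v_1^+$ and $v_1^-$ have different weights, we
may take $\phi_1=v_1^\eps$ for a sign $\eps$.
\item By transitivity on the block $A$, $\phi_2(0)\notin\ker N$. So $\phi_2$ involves some
$v_2^\delta$, which then has weight $y$. It does not involve $v_2^{-\delta}$, whose weight
is different. Rescale the basis so that the coefficient of $v_2^\delta$ is $1$.
\item If $\phi_2$ involves $v_1^\sigma$, then $v_1^\sigma$ has weight $y$, so
$v_2^\sigma\in C_E(D)$. By \eqref{eq:conj}, conjugating by a multiple of $v_2^\sigma$
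removes this term.
\end{itemize}
Writing $y=\delta w$, we arrive at
\[
W=\{u(x_2N,\ x_1v_1^\eps+x_2v_2^\delta):x_1,x_2\in\F_p\},
\]
where $v_2^\delta,\ v_2^{-\delta},\ v_1^\delta,\ v_1^{-\delta}$ have weights
$\delta w,\ \delta(w-1),\ 2\delta w,\ \delta(2w-1)$.

Conversely, each triple $(\eps,\delta,w)$ defines in this way a matrix $T$ and a standard
pair. Distinct triples give distinct classes. Indeed, conjugation as in
Proposition~\ref{prop:red}(2) preserves the weights of $T$ on $\ker N$ and on $V/\ker N$,
and the weights of $r$ on $W\cap E$ and on $W/(W\cap E)$. These determine the triple.

We compute $S$. Its elements have the form $\psi M$, where $\psi\in C_E(D)$, and where
$M=\left(\begin{smallmatrix}a'&c\\0&a\end{smallmatrix}\right)$ commutes with $T$; that is,
$c=0$ unless $w=0$. Such an element normalises $\Span{v_1^\eps}$, and takes
$u(N,v_2^\delta)$ to
\[
u\bigl((a'/a)N,\ av_2^\delta+cv_1^\delta-(a'/a)N\psi\bigr).
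\]
So it lies in $S$ if and only if $a'=a^2$ and $cv_1^\delta-aN\psi\in\Span{v_1^\eps}$.

If $v_2^{-\eps}$ has weight $0$, the last condition determines its coefficient in $\psi$.
Otherwise the condition is vacuous, because $c\ne0$ forces $v_2^\delta$ to have weight $0$,
and hence $\delta=\eps$. Therefore $|S|=(p-1)p^{[w=0]+d'}$, where $d'$ is the number of
vectors of weight $0$ among $v_1^\eps,v_1^{-\eps},v_2^\eps$. The weights of $W$ are
$\delta w$ and that of $v_1^\eps$. So $|S|/|C_W(D)|=(p-1)p^d$, where $d$ is the number of
vectors of weight $0$ among $v_1^{-\eps},v_2^\eps$.

By Proposition~\ref{prop:red}(3), the class has length $p^{3-d}(p^2-1)$. For each $w$ and
each $\delta$ we thus have two classes:
\[
\begin{array}{c|cc}
&WD&\text{length}\\\hline
\eps=\delta&G(2w,w)&p(p^2-1)\,p^{[w\ne0]+[2w\ne1]}\\
\eps=-\delta&G(2w-1,w)&p(p^2-1)\,p^{[w\ne1]+[2w\ne0]}
\end{array}
\]
The group $\Gamma$ occurs for $\chi_*+(q-1)\chi_2$ values of $w$ in the first row, and for
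$h-\chi_2$ values in the second. Summing over $w$ and $\delta$, the contribution to $e'$ is
$2p(p^2-1)\Sigma$, where
\[
\Sigma=\begin{cases}
p\chi_*+p\bigl(p(q-2)+1\bigr)\chi_2+p^2(h-\chi_2)-p(p-1)(\chi_0+\chi_1)&\text{if }q>2,\\
p\chi_*+(p^2+p)\chi_0+\chi_1&\text{if }q=2.
\end{cases}
\]

\begin{proposition}\label{prop:7}
If $G$ has type 7, then
\begin{align*}
e'(\Gamma,G)={}&\tfrac12p(p+1)(\alpha_1-\Delta)+\Delta
+2p^2(p^2-1)\bigl(pm-(p-1)(\chi_0+\chi_2)\bigr)\\
&+2p(p^2-1)\Sigma+[q=2]\,p^2(p^2-1)(p-2)\chi_0,\\
f'(\Gamma,G)={}&2(\ell+m+h)+3\chi_*+(q-1)\chi_1+2(q-2)\chi_2+[q=2]\,(p-2)\chi_0 .
\end{align*}
\end{proposition}

\section{Type 10}

Here $V=\F_{p^2}$, all pairs are linear, and $T=\lambda^t$ for some $t\in\F_q$. Let $V_t$
denote $V$ with $r$ acting as $\lambda^t$. This module is irreducible for $t\ne0$, and
$V_t\cong V_{t'}$ exactly when $t'=\pm t$. Writing $\phi(i)=x+\lambda^iy$ identifies $E$
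with $V_t\oplus V_{t-1}$. The group $K_0$ fixes $T$ and both summands.

Taking $W$ to be one of the summands gives $2q$ orbits of length $1$. Two of them have
$W\cong V_0$; then $WD$ is abelian and $\kappa=p^2$. Two have $E/W\cong V_0$, so that
$\kappa=1$. The other $2q-4$ have $\kappa=p^2$.

Further submodules of order $p^2$ exist only when the summands are isomorphic, that is,
when $2t=1$. They are the graphs $\{(x,c\bar x):x\in V\}$ with $c\ne0$. The evaluation
$x\mapsto x+c\bar x$ is bijective exactly when $c\bar c\ne1$. An element $a\in C$
multiplies $c$ by $a/\bar a$, which runs through the elements of norm $1$, and $s$ replaces
$c$ with $\bar c$. So the orbits are indexed by $c\bar c\in\F_p\setminus\{0,1\}$. Each has
length $p+1$, with $\kappa=p^2$ and $WD$ of type 10.

\begin{proposition}\label{prop:10}
We have $e'(5,10)=2p^2$ and $f'(5,10)=2$. Moreover
\[
e'(10,10)=2+(2q-4)p^2+(p-2)(p+1)p^2,\qquad f'(10,10)=p+2q-4 .
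\]
\end{proposition}

\section{Type 11}\label{sec:11}

Let $q\nmid p^2-1$. We treat type 5, where $Z=1$, together with type 11. The order of
$K=\F_q^*\times(V\rtimes L)$ is prime to $q$, so all pairs are linear.

The group $D$ is the graph of a character $\tau\colon U\to\F_q^*$, where $U$ is a regular
subgroup of $V\rtimes L$. By Lemma~\ref{lem:affine}, there are $p^2$ choices for $U$ if
$Z=1$. If $Z\ne1$ there are $p$, since we need $\Span{v_1}=\ker Z$ unless $U$ is the
translation group. In all cases we identify $U$ with $V$, as in that lemma.

The space $E$ is spanned by the functions $1$ and $Z$. By \eqref{eq:action}, $D$ acts on
them through the characters $\tau$ and $\tau Z^{-1}$. So $W=E$ if $Z=1$, and otherwise $W$
is one of these two lines, each of which is fixed by $K_0$. In place of $\tau$, record the
character $\eta$ through which $D$ acts on $W$. The group $WD$ is abelian if $\eta=1$, and
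has type 11 otherwise. If $Z=1$, then $\kappa=1$. If $Z\ne1$, then for given $U$ and $W$ we
have $\kappa=q$, except for one non-trivial $\eta$, for which $\kappa=1$.

The classes correspond to the choices of $W$ together with an $L$-orbit of pairs
$(U,\eta)$. If $p\nmid q-1$, then $Z=1$ and $\eta=1$, and there are two classes, of lengths
$1$ and $p^2-1$. If $p\mid q-1$, regard $\eta$ as a row vector in $\F_p^2$, on which the
stabiliser of $U$ in $L$ acts by right multiplication. The orbits are as follows.
\[
\begin{array}{c|c|c|l}
G&\text{conjugates of }U&\text{stabiliser of }U&\text{lengths of its orbits on the }\eta\\\hline
5&1&\GL(V)&1,\ p^2-1\\
5&p^2-1&\mathcal N&1,\ p-1,\ \frac12p(p-1)\text{ (twice)}\\
11&1&L&1\text{ ($p$ times)},\ p(p-1)\\
11&p-1&\left\{\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)\right\}
&1\text{ ($p$ times)},\ p\text{ ($p-1$ times)}
\end{array}
\]
In each row, exactly one orbit has $\eta=1$.

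\begin{proposition}\label{prop:11}
If $q\nmid p^2-1$, then $e'(5,5)=p^2$ and $f'(5,5)=2$. If $p\mid q-1$, then also
\begin{gather*}
e'(11,5)=p^2(p^2-1),\qquad e'(5,11)=2pq,\qquad e'(11,11)=2p\bigl(1+q(p^2-2)\bigr),\\
f'(11,5)=f'(5,11)=4,\qquad f'(11,11)=6p-4 .
\end{gather*}
\end{proposition}

\section{Conclusions}

Theorem~\ref{th:f} follows from Propositions \ref{prop:5}, \ref{prop:6}, \ref{prop:89},
\ref{prop:7}, \ref{prop:10} and \ref{prop:11}, on substituting the values
\eqref{eq:table}.

The first claim of Theorem~\ref{th:e} follows from Lemma~\ref{lem:sylow} and
\eqref{eq:byott}. Part (i), and the column $G=5$ of part (ii), follow from
Propositions \ref{prop:5}, \ref{prop:10} and \ref{prop:11}, using \eqref{eq:byott} and the
table in Section~\ref{sec:groups}.

For the other columns, we substitute \eqref{eq:table} in Propositions \ref{prop:6},
\ref{prop:89} and \ref{prop:7}. The following values are used, where $\Gamma$ runs through
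the types $5,6,7,8,9$.
\begin{itemize}
\item For $k\ne0$, the number $\alpha_k-2(p-1)^2\mu$ is $4p^2$, $8p(pq-2p+1)$, $4pJ$,
$8pJ$, $4pJ$. Also $F=J+2p(p-1)$.
\item For $G$ of type 8, $\mu=0$ unless $\Gamma$ has type 8, and $\nu=0$ unless $\Gamma$
has type 8 or 9. For $G$ of type 9, $\mu=\chi_1+\chi_{-1}$ and $\nu=2\chi_0+2\chi_2$.
\item For $G$ of type 7 and $q>2$, case (B) and the non-linear pairs together contribute
$2p^2(p^2-1)\bigl(c+(pq-4p+2)\chi_2\bigr)$, where $c$ is $1$, $2p+2$, $1$, $4p$, $2p$.
\end{itemize}
We obtain these values of $e'(\Gamma,G)$:
\[
\begin{array}{c|cc}
\Gamma\backslash G&6&7\quad(q>2)\\\hline
5&2p&p^3(3p+1)\\
6&2p(p+2q-3)&4p^3(p+1)(p+q-2)\\
7&2(pq-2p+1)&2+p^2\bigl((q-1)(p^2+p)+2q-4\bigr)\\
8&4H&4p^2(p+1)F+2p^2(p^2-1)(pq-4p+2)\chi_2\\
9&2H&p(p+1)\bigl(2pF+(p-1)^2\bigr)+2p^2(p^2-1)(pq-4p+2)\chi_2
\end{array}
\]
\[
\begin{array}{c|cc}
\Gamma\backslash G&8&9\\\hline
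5&4p^2&4p^2\\
6&8p^2(p+q-2)&2p^2(3p+4q-7)\\
7&4pJ&2\bigl(p^2(2q-5)+2p+1\bigr)\\
8&8pF+2(p-1)^2(\mu-p\nu)&8pF+2p^2(p-1)(p-2)-4p(p-1)^2\chi_2\\
9&4pF-2p(p-1)^2\nu&4pF+p^2(p-1)(p-2)+2(p-1)^2(1-2p\chi_2)
\end{array}
\]
For $q=2$ and $G$ of type 7, Proposition~\ref{prop:7} gives
\[
e'(5,7)=p^3(3p+1),\quad e'(6,7)=p^3(p+1)(3p+1),\quad e'(7,7)=2+p(p+1)(2p-1).
\]
Multiplying each value by $|\Aut(\Gamma)|/|\Aut(G)|$ completes the proof of
Theorem~\ref{th:e}. \qed

\end{document}
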